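\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\m}{{\bf m}}
\newcommand{\W}{W^{(\alpha)}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title{On the Necessity of Periodic Spectral Gaps\\ for Discrete Uniqueness Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Olevskii and Ulanovskii proved that Sobolev functions whose spectrum has periodic gaps admit a uniformly discrete uniqueness set. We prove a converse: a set of positive upper density misses a periodic family of intervals if and only if some $\epsilon$-neighbourhood of it, taken as a spectrum, admits such a uniqueness set. In the absence of such gaps, every uniformly discrete set is an interpolation set for every $\epsilon$-neighbourhood. The proof rests on a structure theorem: if the Fourier transform of a uniformly discrete measure vanishes on a family of intervals of fixed length and positive upper density, then the measure lives on finitely many arithmetic progressions. We also lower the density of the uniqueness set in the direct theorem.
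\end{abstract}

\section{Introduction}

\noindent{\bf Function Spaces}. Put $e(x):=e^{2\pi ix}$ and $\hat f(t):=\int_\R f(x)e(-tx)\,dx$. For a measurable set $S\subset\R$, called the spectrum, $PW_S$ is the space of all $f\in L^2(\R)$ with $\hat f=0$ a.e. off $S$. A number $\alpha>1/2$ is fixed throughout. The Sobolev space $\W_S$ is formed by those $f\in PW_S$ for which
$$\|f\|_\alpha^2:=\int_\R(1+|t|^{2\alpha})|\hat f(t)|^2\,dt<\infty.$$
Its elements are continuous. The {\it upper density} of $S$ is $\limsup_{r\to\infty}\sup_x|S\cap(x,x+r)|/r$.

\medskip\noindent{\bf Discrete Sets}. A set $\La\subset\R$ is {\it $\delta$-separated} if its points are at least $\delta$ apart, and {\it uniformly discrete} (u.d.) if this holds for some $\delta>0$. We write $D(\La)$ for the limit of $\#(\La\cap(x,x+r))/r$ as $r\to\infty$, when it exists uniformly in $x$, and
$$\bar d(\La):=\limsup_{R\to\infty}\#(\La\cap[-R,R])/2R.$$
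One calls $\La$ a {\it uniqueness set} for a space if no non-zero function of the space vanishes on $\La$, and an {\it interpolation set} for $PW_S$ if every sequence in $l^2(\La)$ is the restriction of a function from $PW_S$. By a {\it progression} we mean a set $t_0+a\Z$, $a>0$.

A {\it u.d. measure} is a non-zero measure $\mu=\sum c_\la\delta_\la$ with u.d. support and bounded masses $c_\la\in\C$. It {\it annihilates} an open set $S$ if the distribution $\check\mu(t):=\sum c_\la e(\la t)$ vanishes on $S$. In that case every Schwartz function $\varphi$ with compact spectrum satisfies
\begin{equation}\label{smooth}
\sum c_\la\varphi(\la)e(\la t)=0\quad\mbox{whenever } t+\supp\hat\varphi\subset S.
\end{equation}

\noindent{\bf Periodic Gaps}. Let $S_a:=(S+a\Z)\cap[0,a]$. In the terminology of \cite{OU17}, $S$ has {\it periodic weak gaps} if $|S_a|<a$ for some $a>0$, and {\it periodic strong gaps} if it is disjoint from $I+a\Z$ for some non-empty open interval $I$ and some $a>0$. Either condition guarantees a u.d. uniqueness set for $\W_S$.

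\medskip\noindent{\bf Problem}. {\it Are periodic gaps the only reason for $\W_S$ to admit a u.d. uniqueness set?}

\medskip
We show that for spectra of positive upper density the answer is yes, up to an arbitrarily small enlargement of the spectrum. Earlier work is recalled in Sec.~2. The criterion is stated in Sec.~3 and proved in Sec.~4--7; Sec.~4 also sharpens the direct theorem. In Sec.~8 we show that the enlargement cannot be avoided.

\section{Known Results}

\noindent{\bf Periodic Gaps}. Landau \cite{La} found perturbations of $\Z$ which are uniqueness sets for $PW_K$ for all compact $K\subset\R\setminus\Z$. Olevskii and Ulanovskii treated unbounded spectra, first of finite measure \cite{OU11} and then of infinite measure:

\begin{thmA}[{\cite[Theorem 3]{OU17}}]
If $|S_a|<a$, then $\W_S$ admits a u.d. uniqueness set $\La$ with $D(\La)=a$.
\end{thmA}

Bertolini, Florit-Simon, Liehr and Taylor \cite{BFLT} recently proved that the restriction $\alpha>1/2$ is sharp here. They also found a single set of density one which serves all spectra of measure less than one.

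\medskip\noindent{\bf Non-Periodic Gaps}. Non-existence of u.d. uniqueness sets for $\W_S$ is proved in \cite[Theorems 7, 8]{OU17} for two families of spectra $S=\{\gamma_j\}+[0,1]$, $3\le\gamma_{j+1}-\gamma_j\le4$. In the first, $\{\gamma_j\}$ contains arbitrarily long finite progressions with arbitrarily many rationally independent steps. In the second, the increments are independent and uniformly distributed. We know of no earlier general necessary condition.

\medskip\noindent{\bf Discrete Measures}. Lev and Olevskii \cite{LO15,LO17} proved that a u.d. measure on $\R$ whose Fourier transform is a slowly increasing measure on a finite union of u.d. sets is carried by finitely many translates of a lattice. By the examples of Kurasov and Sarnak \cite{KS}, this fails for general discrete closed spectra; see \cite{AK} for recent structural results in that setting. We need a theorem of the Lev--Olevskii type in which the spectrum is not discrete and may fill most of the line. This is Theorem \ref{struct} below.

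\section{A Criterion for the Existence of Uniqueness Sets}

\subsection{Massive Spectra}

Call a set $S$ {\it massive} if it has positive upper density and is a union of (possibly overlapping) open intervals of one length $\ell>0$.

\begin{theorem}\label{main}
For a massive set $S$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] $S$ is disjoint from some progression;
\item[\rm(b)] some u.d. set is a uniqueness set for all spaces $\W_E$ with ${\rm dist}(E,\R\setminus S)>0$;
\item[\rm(c)] some u.d. set is a uniqueness set for all spaces $PW_K$ with $K\subset S$ compact;
\item[\rm(d)] some u.d. measure annihilates $S$.
\end{itemize}
If {\rm(d)} fails, then for every $\delta>0$ there is a compact $K\subset S$ such that all $\delta$-separated sets are interpolation sets for $PW_K$. This assertion and the equivalence of {\rm(b), (c), (d)} hold for every open set $S$.
\end{theorem}

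In particular, if a massive set $S$ meets every progression, then $\W_S$ has no u.d. uniqueness set.

For $\Gamma\subset\R$, let $\gap(\Gamma)\in[0,\infty]$ be the supremum of the lengths of open intervals $I$ such that $\Gamma\cap(I+a\Z)=\emptyset$ for some $a>0$. It is zero if there are no such intervals.

\begin{theorem}\label{thr}
Suppose that $\Gamma+(0,1)$ has positive upper density. Then $\W_{\Gamma+(0,\ell)}$ admits a u.d. uniqueness set if $\ell<\gap(\Gamma)$, and admits none if $\ell>\gap(\Gamma)$.

In particular, a set $S$ of positive upper density has periodic strong gaps if and only if $\W_{S+(-\epsilon,\epsilon)}$ admits a u.d. uniqueness set for some $\epsilon>0$.
\end{theorem}

\begin{proof}
If $\Gamma$ misses $(u,v)+a\Z$ with $v-u>\ell$, then $\Gamma+(0,\ell)$ misses $(u+\ell,v)+a\Z$, and Theorem A applies. Conversely, if a u.d. uniqueness set exists, then the massive set $\Gamma+(0,\ell)$ satisfies (c), and so misses a progression $t_0+a\Z$. Then $\Gamma$ misses $(t_0-\ell,t_0)+a\Z$, whence $\ell\le\gap(\Gamma)$. For the last assertion take $\Gamma=S$ and note that translating the spectrum does not change the uniqueness sets.
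\end{proof}

\subsection{Examples}

1. Suppose that $\Gamma$ contains, up to arbitrarily small errors, arbitrarily long finite progressions with each of two fixed incommensurable steps. Then $\Gamma$ is dense modulo every $a$, so $\gap(\Gamma)=0$. This covers both families from \cite{OU17}, the random one with probability one.

\smallskip\noindent
2. Let $S(c):=\{t:\cos t+\cos\sqrt2t<c\}$, $|c|<2$. {\it There is a u.d. uniqueness set for $\W_{S(c)}$ if $c<0$, and none if $c>0$.} Indeed, for $c<0$ the spectrum misses the periodic set $\{\cos t>1+c\}$. On the other hand, along any progression either both cosines have mean zero, or one is constant and the other has infimum $-1$. So for $c>0$ the massive set $S(c/2)+(-c/6,c/6)\subset S(c)$ meets every progression.

\section{Construction of Uniqueness Sets}

The period $a$ in Theorem A can be replaced by the measure of the projection.

\begin{theorem}\label{dens}
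If $|S_a|<a$, then $\W_S$ admits a u.d. uniqueness set $\La$ with $D(\La)=|S_a|$.
\end{theorem}

No smaller density is possible when $S$ contains an interval of length $|S_a|$, for instance when $S=I+a\Z$, by the classical density bound for uniqueness sets of $PW_I$.

\subsection{Gluing Lemma}

As in \cite{La,OU17}, the uniqueness set is assembled from distant translated blocks. Put
$$\|g\|_E^2:=\int_E\frac{|g(t)|^2}{1+|t|^{2\alpha}}\,dt.$$

\begin{lemma}\label{glue}
Let $E_1\subset E_2\subset\dots$ be measurable sets and $P_1,P_2,\dots$ be $\delta$-separated sets. Suppose that for all $k$ and $R$ there is an exponential polynomial $g(t)=\sum b_\la e(\la t)$ with frequencies in $P_k\setminus[-R,R]$ and $\|1-g\|_{E_k}<1/k$. Then there are $x_k\in\R$ and $R_k\geq0$, with $R_{k+1}\ge R_k+\delta+k$, such that the $\delta$-separated set
$$\La:=\bigcup_k\,(x_k+P_k)\cap\{x:R_k+\delta<|x|\le R_{k+1}\}$$
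is a uniqueness set for every $\W_{E_j}$.
\end{lemma}

\begin{proof}
Let $\{x_k\}$ be dense in $\R$ and $R_1=0$. Given $R_k$, take the polynomial $g$ for $R=R_k+\delta+|x_k|$. Choose $R_{k+1}\ge R_k+\delta+k$ so that $|x_k+\la|\le R_{k+1}$ for all its frequencies $\la$. If $f\in\W_{E_j}$ vanishes on $\La$, then for $k\ge j$
$$|f(x_k)|=\Big|f(x_k)-\sum b_\la f(x_k+\la)\Big|=\Big|\int\hat f(t)e(x_kt)(1-g(t))\,dt\Big|\le\|f\|_\alpha/k.$$
Every tail of $\{x_k\}$ is dense and $f$ is continuous, so $f=0$.
\end{proof}

\subsection{Proof of Theorem \ref{dens}}

1. After a dilation, $a=1$. Regard $A:=S_1$ as a subset of $\T=\R/\Z$. Since $\alpha>1/2$, we have $\|g\|_S\le C\|g\|_{L^2(A)}$ for $1$-periodic $g$. Take a fraction $m/N\in(|A|,1]$ and set
$$P:=\{n\in\Z:\lfloor nm/N\rfloor>\lfloor(n-1)m/N\rfloor\}.$$
This is a periodic version of the integer sets used in \cite{BFLT}. It consists of $m$ residue classes modulo $N$, and an interval of length $r$ contains $rm/N+O(1)$ of its points, with an absolute constant.

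\smallskip\noindent
2. The set $J(t):=\{j\in\Z/N\Z:t+j/N\in A\}$ has mean cardinality $N|A|<m$. So $J(t)$ equals a fixed set $J$, $\#J<m$, on a set $Q\subset\T$ of positive measure. By counting dimensions, there is a non-zero $N$-periodic sequence $b$, supported by $P$, such that $\beta(j):=N^{-1}\sum_{n=0}^{N-1}b(n)e(nj/N)$ vanishes on $J$. For $u\in L^2(\T)$ vanishing off $Q$, the function
$$\psi(t):=\sum_{j=0}^{N-1}\beta(j)u(t-j/N)$$
vanishes on $A$, and its Fourier coefficients are $b(n)\hat u(n)$.

Fix $n_0$ with $b(n_0)\ne0$. The exponentials are linearly independent in $L^2(Q)$. Hence, given $R$, we can choose $u$ with $\hat u(n_0)=1/b(n_0)$ and $\hat u(n)=0$ for $0<|n-n_0|\le R$. Then $1-e(-n_0t)\psi(t)$ equals $1$ on $A$ and has frequencies in $(P-n_0)\setminus[-R,R]$. Its Fourier sums tend to $1$ in $L^2(A)$.

\smallskip\noindent
3. Apply Lemma \ref{glue} with $E_k=S$ and with the sets $P_k=P-n_0$ built from fractions $m_k/N_k\to|A|$. An interval of length $r\ge1$ meets $O(\sqrt r)$ blocks of $\La$. By the count in Step 1, $D(\La)=|A|$. \qed

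\section{Uniqueness or Interpolation}

Here we prove everything in Theorem \ref{main} except (d)$\Rightarrow$(a). The set $S$ is only assumed to be open. The implication (b)$\Rightarrow$(c) is clear. If $S$ misses $t_0+a\Z$, then by the Poisson formula it is annihilated by $\sum_ne(-t_0n/a)\delta_{n/a}$, so (a)$\Rightarrow$(d).

\subsection{Spectra with an Annihilating Measure}

Assume (d). After translating and normalizing the measure $\mu$, we have $c_0=1$. Let $P_k:=\supp\mu$ and $E_k:=\{t:[t-1/k,t+1/k]\subset S\}$. Take a Schwartz function $\varphi$ with spectrum in $[-1/k,1/k]$ and $\varphi(0)=1$. Multiplying it by a polynomial, we make it vanish at the non-zero points of $P_k\cap[-R,R]$. By (\ref{smooth}),
$$1=-\sum_{|\la|>R}c_\la\varphi(\la)e(\la t),\quad t\in E_k,$$
and the series converges uniformly. Lemma \ref{glue} gives (b).

\subsection{Spectra without an Annihilating Measure}

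Assume that (d) fails and fix $\delta>0$. We use Beurling's method of weak limits \cite{Be}, and then the familiar passage from a uniform estimate to an $l^2$-estimate by a slight enlargement of the spectrum (cf. \cite{OU16}).

\smallskip\noindent
1. There are a compact $K_0\subset S$ and a constant $C$ such that
\begin{equation}\label{sup}
\max|c_\la|\le C\|p\|_{L^2(K_0)}
\end{equation}
for every finite sum $p(t)=\sum c_\la e(\la t)$ with $\delta$-separated frequencies. Otherwise there are such sums $p_n=\check\mu_n$, with $\max|c_\la|=1$, which tend to zero in $L^2$ on each compact subset of $S$. After multiplying $p_n$ by an exponential and a unimodular constant, $\mu_n(\{0\})=1$. A subsequence of $\mu_n$ converges, as tempered distributions, to a u.d. measure with mass $1$ at the origin. This measure annihilates $S$, a contradiction.

\smallskip\noindent
2. Choose $\eta>0$ with $K:=K_0+[-\eta,\eta]\subset S$. For a frequency $\la$ of $p$ put
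$$p_\la(t):=\frac1{2\eta}\int_{-\eta}^\eta p(t+v)e(-\la v)\,dv.$$
The frequencies of $p_\la$ are among those of $p$, and its coefficient at $\la$ is $c_\la$. By (\ref{sup}) and Bessel's inequality for $\delta$-separated exponentials on $[-\eta,\eta]$,
$$\sum|c_\la|^2\le C^2\int_{K_0}\sum_\la|p_\la(t)|^2\,dt\le C'\int_K|p(t)|^2\,dt.$$
For a u.d. set of frequencies, this inequality is equivalent to being an interpolation set for $PW_K$, see \cite[Lemma 4]{OU17}.

Given a u.d. set $\La$, apply this to $\La\cup\{x\}$ with $x\notin\La$. We get a function with compact spectrum in $S$ which vanishes on $\La$ but not at $x$. So (c) fails.

\section{Measures with Many Spectral Gaps}

\begin{theorem}\label{struct}
If a u.d. measure annihilates a massive set, then its support lies in a finite union of progressions.
\end{theorem}

The examples of \cite{KS} show that some condition on the lengths of the intervals is needed. The proof shows that the support lies in a group isomorphic to $\Z^d$, then that it lies there on an algebraic curve, and finally that only the lines of this curve carry mass.

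\subsection{Determinants of Cauchy Transforms}

For $k=1$ the next lemma is the classical bound for the size of a spectral gap (see \cite{MP} for the sharp form). What we add is that a determinant multiplies the decay of its entries, while its poles stay simple.

\begin{lemma}\label{rank}
Let $\La$ be u.d., and let $\xi_i,\eta_j$, $1\le i,j\le k$, be functions on $\La$. Suppose that each $\nu_{ij}:=\sum\xi_i(\la)\eta_j(\la)\delta_\la$ is a finite measure with $\check\nu_{ij}=0$ on $[-\epsilon,\epsilon]$. If $2k\epsilon>\bar d(\La)$, then
$$\Delta(z):=\det\Big(\sum_{\la\in\La}\frac{\xi_i(\la)\eta_j(\la)}{z-\la}\Big)_{i,j=1}^k\equiv0.$$
\end{lemma}

\begin{proof}
For $y={\rm Im}\,z>0$, the $(i,j)$ entry equals $-2\pi i\int_\epsilon^\infty e(tz)\check\nu_{ij}(-t)\,dt$, and there is a similar formula for $y<0$. Hence $|\Delta(z)|\le C|y|^{-k}e^{-2\pi k\epsilon|y|}$. So the mean of $\log|\Delta|$ over the circle $|z|=R\geq1$ is at most $-4k\epsilon R+O(1)$.

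At each $\la$ the residue of the matrix has rank at most one. By multilinearity, $\Delta$ has at most a simple pole there. If $\Delta\not\equiv0$, Jensen's formula shows that the same mean is at least $-(2\bar d(\La)+o(1))R$. Thus $2k\epsilon\le\bar d(\La)$.
\end{proof}

Using (\ref{smooth}), a modulation and the case $k=1$, we get
\begin{equation}\label{gapbound}
|J|\le\bar d(\supp\mu)\quad\mbox{if a u.d. measure $\mu$ annihilates an interval $J$.}
\end{equation}

\subsection{Passage to a Compact Group}

Let $\mu=\sum c_\la\delta_\la$ be the measure in Theorem \ref{struct}, $\La$ its support, and $S$ the massive set, made of intervals of length $\ell$. Put $\epsilon:=\ell/8$ and $S':=\{s:[s-2\epsilon,s+2\epsilon]\subset S\}$. Finitely many translates of $S'$ cover $S$, so $S'$ has positive upper density.

Take a Schwartz function $\varphi$ with spectrum in $[-\epsilon,\epsilon]$ and no zeros on $\La$; a generic translate of any non-zero Schwartz function with such spectrum will do. Replace $c_\la$ by $c_\la\varphi(\la)$. Now the $c_\la$ are non-zero and decay faster than any power of $|\la|$, and $\check\mu=0$ on $S'+[-\epsilon,\epsilon]$.

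Let $\mathcal G$ be the subgroup of $\R$ generated by $\La$, with the discrete topology. Its dual group $\Omega$ is compact and metrizable. We write $\Omega$ additively, denote its Haar probability measure by $\m$, and the value of $u\in\Omega$ at $\la$ by $\langle u,\la\rangle$. The set
$$Z:=\Big\{u\in\Omega:\sum c_\la\langle u,\la\rangle e(\la t)=0\mbox{ for }|t|\le\epsilon\Big\}$$
is closed and contains the characters $u_s:\gamma\mapsto e(s\gamma)$, $s\in S'$. For $\psi\in C(\Omega)$, the means $r^{-1}\int_x^{x+r}\psi(u_s)\,ds$ tend to $\int\psi\,d\m$ uniformly in $x$, since this is true for characters. Applying this to continuous majorants of ${\bf1}_Z$, we obtain
\begin{equation}\label{pos}
\m(Z)>0.
\end{equation}

Let $\mathcal N$ be the field of quotients of entire functions of exponential type. By Lindel\"of's theorem \cite{Le}, an entire function in $\mathcal N$ has exponential type. The functions
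$$C_u(z):=\sum_{\la\in\La}\frac{c_\la\langle u,\la\rangle}{z-\la},\quad u\in\Omega,$$
are non-zero elements of $\mathcal N$. Indeed, $C_u$ is bounded outside small disjoint discs of equal radius around the points of $\La$. So its product with $z\prod_{\la\ne0}(1-z^2/\la^2)$ is entire of exponential type, by the maximum principle. Also, $C_u(z)$ is continuous on $\Omega\times(\C\setminus\R)$.

\subsection{A Local Representation}

We use a measurable version of the argument, going back to Kronecker and Levi-Civita, which turns a Hankel kernel of finite rank into a matrix representation.

\begin{lemma}\label{rep}
There are $r\ge1$, a closed disc $B\subset\C\setminus\R$, a neighbourhood $U$ of $0$ in $\Omega$, and matrices $T_h\in GL_r(\mathcal N)$, $h\in U$, without poles in $B$, such that:
\begin{itemize}
\item[\rm(i)] $T_{h+h'}=T_hT_{h'}$ whenever $h,h',h+h'\in U$;
\item[\rm(ii)] $T_h\to I$ uniformly on $B$ as $h\to0$;
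\item[\rm(iii)] if $h,2h,\dots,rh\in U$ and $\sum_{j=0}^r\phi_jT_h^j=0$ with entire scalar functions $\phi_j$, then $\sum_{j=0}^r\phi_j(\la)\langle h,\la\rangle^j=0$ for all $\la\in\La$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Given $x_1,\dots,x_r,y_1,\dots,y_r\in\Omega$, put
$$M_u:=(C_{u+x_i+y_j})_{i,j=1}^r,\qquad Y_0:=\{u:u+x_i+y_j\in Z\mbox{ for all }i,j,\ \det M_u\not\equiv0\}.$$
Choose these points so that $\m(Y_0)>0$ and $r$ is as large as possible. This can be done: $r=1$ is possible by (\ref{pos}), and $2r\epsilon\le\bar d(\La)$ by Lemma \ref{rank}.

Take a point $u_0\in Y_0$ all of whose neighbourhoods meet $Y_0$ in positive measure, and $z_0\notin\R$ with $\det M_{u_0}(z_0)\ne0$. By continuity, there are a compact $Y\subset Y_0$ with $\m(Y)>0$ and a closed disc $B\subset\C\setminus\R$ centred at $z_0$ such that $\det M_u(z)\ne0$ on $Y\times B$. Since translation is continuous in $L^1(\Omega)$,
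$$U:=\{h:\m(Y\setminus(Y-h))<\m(Y)/(r+1)\}$$
is a neighbourhood of $0$. For $h\in U$ the set $Y(h):=Y\cap(Y-h)$ has positive measure.

\smallskip\noindent
2. Fix $h\in U$ and $v\in\Omega$. The block matrix
$$\begin{pmatrix}M_u&M_{u+v}\\M_{u+h}&M_{u+h+v}\end{pmatrix}$$
has the form considered in Step 1, with the points $x_i,x_i+h$ for the rows and $y_j,y_j+v$ for the columns. If $u,u+v\in Y(h)$, all its entries are functions $C_w$ with $w\in Z$. By the maximality of $r$, for almost every such $u$ all its minors of order $r+1$ vanish identically. So its rank over $\mathcal N$ is $r$, and the Schur complement of $M_u$ is zero:
$$M_{u+v+h}M_{u+v}^{-1}=M_{u+h}M_u^{-1}.$$
The right side, restricted to $B$, depends continuously on $u\in Y(h)$. By Fubini's theorem it takes equal values at almost every pair of points of $Y(h)$, so it is a.e. constant. Call the constant $T_h$:
\begin{equation}\label{T}
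M_{u+h}=T_hM_u\quad\mbox{for a.e. }u\in Y(h).
\end{equation}

\noindent
3. In (i), the set of $u$ with $u,u+h',u+h+h'\in Y$ has positive measure. For almost all of them (\ref{T}) gives $T_{h+h'}M_u=T_hM_{u+h'}=T_hT_{h'}M_u$.

Property (ii) follows from $T_h-I=(M_{u+h}-M_u)M_u^{-1}$, because $M$ is uniformly continuous on $\Omega\times B$ and $M^{-1}$ is bounded on $Y\times B$.

In (iii), the set of $u$ with $u,u+h,\dots,u+rh\in Y$ has positive measure. For almost all of them $M_{u+jh}=T_h^jM_u$, $0\le j\le r$, and so $\sum\phi_jM_{u+jh}=0$. The residue of the $(1,1)$ entry of this sum at $\la$ is $c_\la\langle u+x_1+y_1,\la\rangle\sum\phi_j(\la)\langle h,\la\rangle^j$, and $c_\la\ne0$.
\end{proof}

\begin{lemma}\label{fg}
The group $\mathcal G$ is finitely generated.
\end{lemma}

\begin{proof}
Shrink $U$ so that $\|T_h-I\|\le1/2$ on $B$ for $h\in U$. By the definition of the topology of $\Omega$, there is a finite set $F\subset\mathcal G$ whose annihilator $H$ lies in $U$. Let $h\in H$, $z\in B$ and $T:=T_h(z)$. By (i), $\|T^n-I\|\le1/2$ for all $n\ge0$. So $A_N:=N^{-1}\sum_{n=0}^{N-1}T^n$ satisfies $\|A_N^{-1}\|\le2$, and
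$$\|T-I\|=N^{-1}\|(T^N-I)A_N^{-1}\|\le1/N\quad\mbox{for every }N.$$
Thus $T_h\equiv I$. By (iii), $\langle h,\la\rangle=1$ on $\La$, that is, $h=0$. Since $H$ is trivial, $F$ generates $\mathcal G$.
\end{proof}

\subsection{An Algebraic Curve through the Support}

Fix a basis $\omega=(\omega_1,\dots,\omega_d)$ of the free abelian group $\mathcal G$, and write $\la=\omega\cdot n(\la)$ with $n(\la)=(n_1(\la),\dots,n_d(\la))\in\Z^d$. Then $\Omega=\T^d$ and $\langle u,\la\rangle=e(u\cdot n(\la))$.

\begin{lemma}\label{curve}
For each $p\le d$ there is a polynomial $\Psi_p(z,w)$, monic in $w$, such that $\Psi_p(\la,n_p(\la))=0$ for all $\la\in\La$. Moreover, $|n(\la)|\le C(1+|\la|)$.
\end{lemma}

\begin{proof}
Let ${\bf e}_p$ be the $p$-th coordinate vector. Choose $\tau>0$ with $t{\bf e}_p\in U$ for $0\le t\le\tau$. For $N\ge1$ put
$$h_N:=\frac{\tau}{N}{\bf e}_p,\qquad \Phi_N(z,w):=\det(wI-T_{h_N}(z)).$$
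By (i), the roots of $\Phi_N(z,\cdot)$ are the $q$-th powers of the roots of $\Phi_{qN}(z,\cdot)$, counted with multiplicity.

\smallskip\noindent
1. Near any point of $\C$, the roots of $\Phi_N$ are non-zero Puiseux series in $z$, whose orders lie in $\frac1{r!}\Z$. The same is true for $\Phi_{qN}$. So the orders of the roots of $\Phi_N$ lie in $\frac q{r!}\Z$ for every $q$, and must be zero. Therefore the coefficients of $\Phi_N$ are entire. Being in $\mathcal N$, they have exponential type. By continuity, the relation between the roots of $\Phi_N$ and $\Phi_{qN}$ holds for every $z\in\C$.

\smallskip\noindent
2. It follows that the roots of $\Phi_1(z,\cdot)$ have modulus at most $e^{b(1+|z-z_0|)}$ for some $b>0$, where $z_0$ is the centre of $B$. So for $|z-z_0|\le N$ the roots of $\Phi_N(z,\cdot)$ have modulus at most $e^{2b}$, and its coefficients are bounded independently of $N$. By the Schwarz lemma, the coefficients differ from their values at $z_0$ by $O(|z-z_0|/N)$. By (ii), $\Phi_N(z_0,w)\to(w-1)^r$. Hence there are $\kappa>0$ and $N_0$ such that all roots $\xi$ of $\Phi_N(z,\cdot)$ satisfy
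$$|\xi-1|<1/2\quad\mbox{for }N\ge N_0,\ |z-z_0|<\kappa N.$$

\noindent
3. For such $N$ and $z$ consider the product over these roots
\begin{equation}\label{prod}
\prod_\xi\Big(w-\frac N{2\pi i\tau}\Log\xi\Big),
\end{equation}
with the principal branch of the logarithm. Its coefficients are holomorphic in $z$, since
$$\sum_\xi(\Log\xi)^j=\frac1{2\pi i}\int_{|w-1|=1/2}(\Log w)^j\,\frac{\partial_w\Phi_N(z,w)}{\Phi_N(z,w)}\,dw.$$
As $\Log\xi^2=2\Log\xi$ for $|\xi-1|<1/2$, the product does not change when $N$ is doubled. Letting $N$ run over the powers of two, we obtain one monic polynomial $\Psi_p(z,\cdot)$ with entire coefficients. Taking for each $z$ the least admissible $N$, we see from (\ref{prod}) that its roots are $O(1+|z|)$. By Liouville's theorem, $\Psi_p$ is a polynomial in $z$ as well.

\smallskip\noindent
4. Let $\la\in\La$ and $N\ge r$. By the Cayley--Hamilton theorem and (iii), $e(\tau n_p(\la)/N)$ is a root of $\Phi_N(\la,\cdot)$. For large $N$ the corresponding factor in (\ref{prod}) is $w-n_p(\la)$. So $n_p(\la)$ is a root of $\Psi_p(\la,\cdot)$, and both assertions follow.
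\end{proof}

\subsection{Proof of Theorem \ref{struct}}

1. All points $n(\la)$ belong to the algebraic set
$$X:=\{v\in\C^d:\Psi_p(\omega\cdot v,v_p)=0,\ p=1,\dots,d\}.$$
The map $v\mapsto\omega\cdot v$ has finite fibres on $X$, so $\dim X\le1$. Let $X_0$ be the union of those irreducible components of $X$ which are lines parallel to a non-zero integer vector. The integer points of such a line, if there are any, are mapped by $v\mapsto\omega\cdot v$ onto a progression. So it suffices to prove that the set $\La':=\{\la\in\La:n(\la)\notin X_0\}$ is empty.

\smallskip\noindent
2. We first show that $\bar d(\La')=0$. Let $X'$ be one of the remaining components. For $q\in\Z^d\setminus\{0\}$, the set $X'\cap(X'+q)$ is finite. Otherwise $X'=X'+q$, so $X'$ contains a set $v+\Z q$, and hence coincides with the line $v+\C q$.

The set $X'\cap\R^d$ is a real algebraic set of dimension at most one. It is therefore a finite union of points and of arcs along which every coordinate is monotone. List, in order along such an arc, its integer points in $[-R,R]^d$. The $l^1$-distances between consecutive points add up to at most $2dR$. For each $L$, the number of these distances not exceeding $L$ is bounded by a constant $C_L$, by the previous paragraph. So there are at most $1+C_L+2dR/L$ points. Since $L$ is arbitrary, this number is $o(R)$. Together with $|n(\la)|\le C(1+|\la|)$, this gives $\bar d(\La')=0$.

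\smallskip\noindent
3. Suppose that $\la_0\in\La'$. Take a polynomial $Q$ which vanishes on $X_0$ but not at $n(\la_0)$. For $|t|\le\epsilon$ the function
$$u\mapsto\sum c_\la e(u\cdot n(\la))e(\la t)$$
vanishes on $Z$. It belongs to $C^\infty(\T^d)$, by Lemma \ref{curve} and the decay of $c_\la$. So all its derivatives vanish at any Lebesgue density point $u_1$ of $Z$, and such points exist by (\ref{pos}). Hence
$$\sum Q(n(\la))\,c_\la\,e(u_1\cdot n(\la))\,\delta_\la$$
annihilates $(-\epsilon,\epsilon)$. This is a u.d. measure, with non-zero mass at $\la_0$ and support in $\La'$, which contradicts (\ref{gapbound}). \qed

\section{Measures on Finitely Many Progressions}

Together with Theorem \ref{struct}, the following result gives (d)$\Rightarrow$(a) and completes the proof of Theorem \ref{main}.

\begin{theorem}\label{prog}
Let $S\neq\emptyset$ be a union of open intervals of length $\ell$. If $S$ is annihilated by a u.d. measure $\mu$ carried by finitely many progressions, then $S$ is disjoint from some progression.
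\end{theorem}

By splitting the progressions, we can write $\mu=\mu_1+\dots+\mu_k$, where $\mu_i$ has bounded masses and is carried by $\beta_i+a_i^{-1}\Z$, these progressions are distinct, and any two of the numbers $a_i>0$ are equal or incommensurable. The distributions $G_i:=\check\mu_i$ satisfy
\begin{equation}\label{bloch}
G_i(t+a_i)=\zeta_iG_i(t),\qquad\zeta_i:=e(\beta_ia_i).
\end{equation}
Different indices with the same $a_i$ have different $\zeta_i$. Below, $a$ and $b$ run over the values of $a_i$, and $G^a:=\sum_{i:\,a_i=a}G_i$. Thus $\sum_aG^a=0$ on $S$, and we have to control the cancellation between the terms.

\subsection{Singular Points}

Let $\mathcal A$ be the convolution algebra of finitely supported measures on $\R$. It has no zero divisors. Call a point $t$ {\it regular} for a distribution $G$ if there is an open interval $J\ni t$ such that, for every $\eta>0$, some non-zero $\sigma\in\mathcal A$ supported by $[-\eta,\eta]$ satisfies $\sigma*G=0$ on $J$. Otherwise call $t$ {\it singular}. The singular points form a closed set. The distributions for which a given point is regular form a linear space: for a sum, shrink $J$ and convolve the two measures.

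\begin{lemma}\label{sing}
For some $a$, the set of singular points of $G^a$ contains a progression.
\end{lemma}

\begin{proof}
1. Suppose that no $G_i$ has a singular point. Cover each $[0,a_i]$ by finitely many open intervals, each relatively compact in an interval $J$ from the definition of regularity for $G_i$. Convolving the corresponding measures, we get for every $\eta>0$ a non-zero $\sigma\in\mathcal A$, supported by $[-\eta,\eta]$, such that $\sigma*G_i=0$ near $[0,a_i]$ for all $i$. By (\ref{bloch}), $\sigma*\check\mu=0$ on $\R$. So the exponential polynomial $\hat\sigma$, of type at most $2\pi\eta$, vanishes on $\supp\mu$. By Jensen's formula, $\bar d(\supp\mu)\le C\eta$ with an absolute constant $C$. For small $\eta$ this contradicts (\ref{gapbound}).

\smallskip\noindent
2. So let $t_0$ be singular for $G_{i_0}$, and $a:=a_{i_0}$. Take an algebraic linear functional $L$ on the space of distributions which vanishes on those regular at $t_0$ and has $L(G_{i_0})=1$. The point $t_0+ja$, $j\in\Z$, is singular for $G^a$ whenever
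$$p(j):=L\big(G^a(\cdot+ja)\big)=\sum_{i:\,a_i=a}L(G_i)\zeta_i^j$$
is non-zero. The $\zeta_i$ in this sum are distinct, so $p(j_0)\ne0$ for some $j_0$.

It remains to use a standard weak form of the Skolem--Mahler--Lech theorem. The subring of $\C$ generated by the numbers $L(G_i)$, $\zeta_i^{\pm1}$ and $1/p(j_0)$ is finitely generated, so its quotient by a maximal ideal is a finite field. The image of $p(j)$ in this field is periodic in $j$ and non-zero at $j_0$. Hence $p\neq0$ on a progression through $j_0$.
\end{proof}

\begin{lemma}\label{few}
Only finitely many components of $S$ contain a singular point of some $G^a$.
\end{lemma}

\begin{proof}
1. By (\ref{gapbound}), the components of $S$ are intervals with lengths between $\ell$ and $\bar d(\supp\mu)$. Suppose that infinitely many of them, $J_1,J_2,\dots$, contain singular points. Their centres $s_n$ satisfy $|s_n|\to\infty$. After passing to a subsequence, we can write for each $a$
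$$s_n=j_{n,a}\,a+x_a-\tau_{n,a},\qquad j_{n,a}\in\Z,\quad\tau_{n,a}\to0.$$
If $a\ne b$, then by incommensurability the difference $\tau_{n,a}-\tau_{n,b}$ determines $j_{n,a}$. So it takes each value for only finitely many $n$.

Put $H_i:=G_i(x_{a_i}+\cdot)$, and define $\rho_n\in\mathcal A^k$ by $\rho_{n,i}:=\zeta_i^{j_{n,a_i}}\delta_{\tau_{n,a_i}}$. By (\ref{bloch}),
\begin{equation}\label{rho}
G_i(s_n+\cdot)=\rho_{n,i}*H_i.
\end{equation}
Let $\rho_n^a$ be the vector $\rho_n$ with the coordinates for which $a_i\ne a$ replaced by zero.

\smallskip\noindent
2. Consider the span of $\{\rho_n:n\ge N\}$ over the field of fractions of $\mathcal A$. It decreases with $N$, so for large $N$ it is a fixed space $V$. This space is defined by finitely many equations $\sum_i\pi_i*v_i=0$, where all the $\pi_i\in\mathcal A$ are supported by one finite set $F$. Substitute $v=\rho_n$. The terms with $a_i=a$ are supported by $F+\tau_{n,a}$. By Step 1, for large $n$ these sets are disjoint for different $a$. So each group of terms vanishes separately:
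$$\rho_n^a\in V\quad\mbox{for all $a$ and all large $n$.}$$

\noindent
3. Fix such an $n$, so large that $|\tau_{n,a}|<\ell/8$ for all $a$. Given $0<\eta<\ell/8$, choose a basis of $V$ among the vectors $\rho_m$ with $\max_b|\tau_{m,b}|<\eta/k$. By Cramer's rule,
$$\sigma*\rho_n^a=\sum_m\sigma_m*\rho_m,$$
where the sum is over the basis, $\sigma$ is a non-zero maximal minor of the basis, and $\sigma_m$ is the same minor with $\rho_m$ replaced by $\rho_n^a$. Thus $\sigma$ is supported by $[-\eta,\eta]$, and $\sigma_m$ by $[-\ell/4,\ell/4]$. By (\ref{rho}),
$$\sigma*G^a(s_n+\cdot)=\sum_m\sigma_m*\check\mu(s_m+\cdot).$$
Each $\check\mu(s_m+\cdot)$ vanishes on $(-\ell/2,\ell/2)$, so the right side vanishes on $(-\ell/4,\ell/4)$. Hence all points of $(s_n-\ell/4,s_n+\ell/4)$ are regular for every $G^a$.

\smallskip\noindent
4. By symmetry we may assume that infinitely many $J_n$ contain a singular point of some $G^a$ to the right of $s_n$. Let $t_n\ge s_n+\ell/4$ be the first such point. Since $\sum_aG^a=0$ near $t_n$, this point is singular for at least two terms, $G^a$ and $G^b$. We may assume that $a$ and $b$ do not depend on $n$.

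For $H$ in the linear span of $H_1,\dots,H_k$, let $\theta(H)\in[0,\infty]$ be its first non-negative singular point. The sets $\{H:\theta(H)\ge t\}$, $t\ge0$, are nested subspaces of a finite-dimensional space. So $\theta$ has only a finite set $\Theta$ of finite values. The distribution
$$H=G^a(j_{n,a}\,a+x_a+\cdot)=G^a(s_n+\tau_{n,a}+\cdot)$$
lies in this span, and $\theta(H)=t_n-j_{n,a}\,a-x_a$ by Step 3 and the choice of $t_n$. The same applies to $b$. Therefore
$$t_n\in(\Theta+x_a+a\Z)\cap(\Theta+x_b+b\Z).$$
This set is finite, since $a/b$ is irrational. But $|t_n|\to\infty$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{prog}}

Let $P$ be the progression from Lemma \ref{sing}. By Lemma \ref{few}, it meets only finitely many components of $S$, and these are bounded. So $P\cap S$ is finite. Split $P$ into more than $\#(P\cap S)$ disjoint progressions. One of them misses $S$. \qed

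\section{Remarks}

\subsection{The Critical Length}

When $\ell=\gap(\Gamma)$ in Theorem \ref{thr}, both outcomes occur. For $\Gamma=\Z$ and $\ell=1$ the spectrum has full measure, and there is no u.d. uniqueness set.

Now take $\eta_j:=1/\log(|j|+10)$, $\Gamma:=\bigcup_{j\in\Z}[j+\eta_j,j+1/2]$ and $\ell=1/2=\gap(\Gamma)$. Then
$$S=\Gamma+(0,\ell)=\bigcup_{j\in\Z}(j+\eta_j,j+1).$$
The complement of $S$ has density zero, so {\it $S$ does not even have periodic weak gaps. Nevertheless, $\W_S$ admits a u.d. uniqueness set.}

To see this, fix $\phi\in C_c^\infty(0,1)$ with integral one, and let $\phi_\eta$ be the $1$-periodization of $\eta^{-1}\phi(t/\eta)$. For an integer $R\geq1$, the function
$$\psi:=\prod_{n=1}^R\Big(1+\frac1{(2\pi n)^2}\frac{d^2}{dt^2}\Big)\phi_\eta$$
has mean one, its Fourier coefficients vanish for $0<|n|\le R$, and $\|\psi\|_\infty=O(\eta^{-2R-1})$. It vanishes at all $t\in S$ with $|t|\le e^{1/\eta}-11$. Hence $\|\psi\|_S\to0$ as $\eta\to0$. Taking Fourier sums of $1-\psi$, we can apply Lemma \ref{glue} with $E_k=S$ and $P_k=\Z$.

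So the literal converse of Theorem A is false, and the $\epsilon$-neighbourhood in Theorem \ref{thr} cannot be omitted.

\subsection{Questions}

1. The density of $S$ was used only to obtain (\ref{pos}). So Theorems \ref{main} and \ref{struct} remain true for $S=\Gamma+(0,\ell)$ whenever the closure of $\Gamma+(\ell/4,3\ell/4)$ in the Bohr compactification of $\R$ has positive Haar measure. For sparser sets we have the equivalence of (b), (c) and (d), but we have not proved (d)$\Rightarrow$(a). {\it If a u.d. measure annihilates infinitely many disjoint intervals of the same length, must it be carried by finitely many progressions?} By Theorem \ref{prog}, a positive answer would remove the density assumption from Theorems \ref{main} and \ref{thr}.

\medskip\noindent
2. Theorem \ref{dens} is sharp for $S=I+a\Z$. {\it What is the infimum of the densities of u.d. uniqueness sets for $\W_S$, for a general $S$ with periodic gaps?}

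\begin{thebibliography}{99}

\bibitem{AK} L. Alon, M. Kummer, {\it A characterization of uniformly discrete crystalline measures with unit weights}, arXiv:2611.24286.

\bibitem{BFLT} S. Bertolini, E. Florit-Simon, L. Liehr, M. A. Taylor, {\it Universal completeness of exponentials}, arXiv:2609.20805.

\bibitem{Be} A. Beurling, {\it Collected Works, Vol. 2: Harmonic Analysis}, Birkh\"auser, 1989.

\bibitem{KS} P. Kurasov, P. Sarnak, {\it Stable polynomials and crystalline measures}, J. Math. Phys. 61 (2020), 083501.

\bibitem{La} H. J. Landau, {\it A sparse regular sequence of exponentials closed on large sets}, Bull. Amer. Math. Soc. 70 (1964), 566--569.

\bibitem{LO15} N. Lev, A. Olevskii, {\it Quasicrystals and Poisson's summation formula}, Invent. Math. 200 (2015), 585--606.

\bibitem{LO17} N. Lev, A. Olevskii, {\it Fourier quasicrystals and discreteness of the diffraction spectrum}, Adv. Math. 315 (2017), 1--26.

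\bibitem{Le} B. Ya. Levin, {\it Lectures on Entire Functions}, Amer. Math. Soc., 1996.

\bibitem{MP} M. Mitkovski, A. Poltoratski, {\it P\'olya sequences, Toeplitz kernels and gap theorems}, Adv. Math. 224 (2010), 1057--1070.

\bibitem{OU11} A. Olevskii, A. Ulanovskii, {\it Uniqueness sets for unbounded spectra}, C. R. Math. Acad. Sci. Paris 349 (2011), 679--681.

\bibitem{OU16} A. Olevskii, A. Ulanovskii, {\it Functions with Disconnected Spectrum: Sampling, Interpolation, Translates}, Univ. Lecture Ser. 65, Amer. Math. Soc., 2016.

\bibitem{OU17} A. Olevskii, A. Ulanovskii, {\it Discrete uniqueness sets for functions with spectral gaps}, Sb. Math. 208 (2017), 863--877; arXiv:1609.04571.

\end{thebibliography}

\end{document}
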